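\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[ruled, lined]{algorithm2e}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Klam}{K_{\mathrm{lam}}}

\begin{document}

\title{Online Machine Minimization: $\lfloor 3m/2 \rfloor$ Machines Are Necessary,\\ and Sufficient for Laminar Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system that learns of jobs only upon their arrival needs spare machines to meet all deadlines. We study how many it needs when the jobs are known to have a preemptive schedule on $m$ machines. The best lower bound has been $5m/4$ since the work of Phillips, Stein, Torng, and Wein in 1997. We prove that $\lfloor 3m/2 \rfloor$ machines are necessary for every $m$, even if the time windows of the jobs form a laminar family. We then propose an algorithm, called Balanced Guessing (BG), that schedules every laminar instance on $\lfloor 3m/2 \rfloor$ machines. This determines the exact number of machines for laminar instances, which was previously known only up to a constant factor. BG treats each possible capacity as an unreliable prediction, serves the overflow of that prediction by a reactive component, and averages over the predictions. It also schedules laminar instances on $m$ machines of speed $(1+\sqrt3)/2 \approx 1.366$. Whether $\lfloor 3m/2 \rfloor$ machines suffice for non-laminar instances remains open.
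\end{abstract}

\section{Introduction.}

\subsection{Background and motivation.}
Real-time systems and data centers process jobs that arrive over time and have hard deadlines. If all jobs are known upfront and may be preempted, then the least number of machines that meets all deadlines can be computed from network flows~\cite{horn}. An online scheduler is in a weaker position. It must choose between a short job with an early deadline and a long job with a late deadline, and later arrivals can punish either choice. As a result, for $m \geq 2$, no online algorithm schedules on $m$ machines all instances that are feasible on $m$ machines~\cite{dm}.

Phillips et al.~\cite{pstw} asked how many extra machines make up for this lack of information. The question is known as \emph{online machine minimization}. They proved that a factor of $5/4$ is necessary. The upper bound has been improved several times since~\cite{cms, ac, imps}, but, to the best of our knowledge, the lower bound has not.

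A central special case is that of \emph{laminar} instances, in which any two time windows are nested or disjoint. Chen et al.~\cite{cms} proved that a constant factor suffices for these instances. The optimal factor was left open. In the current work we determine it, and in doing so we improve the lower bound for the general problem.

Our algorithm resembles an idea of Rutten and Mukherjee~\cite{rm} for capacity scaling with unreliable predictions. They write the number of servers as the sum of a component planned for the prediction and a component that reacts to the workload which the prediction missed. Their final algorithm blends in the prediction gradually and never needs to know whether it is accurate. Machine minimization comes with no predictions. However, it turns out that an optimal algorithm must behave as if it had an unreliable prediction of the capacity that each part of the instance needs.

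\subsection{Our contributions.}
Let $\Opt$ denote the least number of machines on which an instance is feasible offline. The algorithm is given an integer $m \geq \Opt$. We make three contributions. \\

\noindent
\textbf{(1) A lower bound for the general problem.}
We prove that every online algorithm needs $\lfloor 3m/2 \rfloor$ machines, for every $m$ (Theorem~\ref{th:lower}). A stream of unit jobs first forces the algorithm to use $\lfloor m/2 \rfloor$ machines more than necessary, possibly on an instance whose optimum is far below $m$. We then raise the load one machine at a time, while preserving this excess. \\

\noindent
\textbf{(2) A matching algorithm for laminar instances.}
We propose Balanced Guessing (BG) and prove that it uses at most $\Opt + \lfloor m/2 \rfloor$ machines on any laminar instance. Hence, $\lfloor 3m/2 \rfloor$ is the exact answer for laminar instances (Corollary~\ref{cor:exact}). The algorithm only maintains counters and does not compute an offline schedule. \\

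\noindent
\textbf{(3) Faster machines and unknown $m$.}
BG has a parameter that trades machines for speed. On laminar instances, $m$ machines of speed $(1+\sqrt3)/2$ suffice (Corollary~\ref{cor:speed}). If no bound $m$ is given, then $5 \cdot \Opt$ machines of unit speed suffice for these instances (Corollary~\ref{cor:unknown}). \\

All our upper bounds require laminarity. For general instances, our contribution is the lower bound only.

\subsection{Related works.}
Phillips et al.~\cite{pstw} showed that Least Laxity First has a competitive ratio that is logarithmic in the ratio of the largest to the smallest processing time. Chen et al.~\cite{cms} obtained a ratio of $\mathcal{O}(\log m)$ in general, and a constant ratio for laminar and for agreeable instances. Azar and Cohen~\cite{ac} improved the general bound to $\mathcal{O}(\log m / \log\log m)$, and Im et al.~\cite{imps} to $\mathcal{O}(\log\log m)$.

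The algorithm of Chen et al.~\cite{cms} is the closest to ours. It visits the jobs from the most recently released one outward, and it divides the laxity of each job into budgets that are indexed by the number of running jobs. We borrow both devices. The new ingredients of BG are that it makes $m$ such passes from different starting points, and that it pairs each budget for waiting with a quota for running.

If $m$ is unknown and all jobs have unit size, then the optimal competitive ratio is $e$~\cite{bkp, dmpy}. Our first adversary resembles the lower bounds in that line of work, as well as the one in~\cite{rm}: work keeps arriving until the algorithm's capacity crosses a fixed curve. Nesting copies of a hard instance inside a long job is also a familiar device, see for example~\cite{pstw, migration}. We use it to preserve an additive excess exactly.

Extra speed is an alternative to extra machines. Earliest Deadline First succeeds on $m$ machines of speed $2 - 1/m$~\cite{pstw}. Lam and To~\cite{lt} showed that algorithms which use only the order of the deadlines need a speed that tends to $e/(e-1) \approx 1.582$, and Anand et al.~\cite{agm} report an algorithm with this speed. We are not aware of a better earlier bound for laminar instances.

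\subsection{Notation and organization.}
We write $[x]^+ = \max(x,0)$. Section~\ref{sec:model} defines the problem and Section~\ref{sec:prelim} collects two offline facts. Section~\ref{sec:main} states the lower bound, the algorithm, and its guarantees. Section~\ref{sec:example} works out a small example. The main proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendix.

\section{Model description.}
\label{sec:model}

An instance is a finite set $J$ of jobs. Job $j$ has a release time $r_j \geq 0$, a deadline $d_j$, and a processing time $1 \leq p_j \leq d_j - r_j$, all of which are integers. Its \emph{window} is $[r_j, d_j)$ and its \emph{laxity} is $\ell_j = d_j - r_j - p_j$. We refer to the interval $[t-1,t)$ as \emph{slot} $t$. We let $I_j$ be the set of slots in the window of $j$, so that $|I_j| = p_j + \ell_j$.

A schedule is feasible if it processes each job $j$ for $p_j$ units of time within its window. At any time, a machine runs at most one job and a job runs on at most one machine. Jobs may be preempted and migrated at arbitrary real times. We let $\Opt = \Opt(J)$ be the least number of identical unit-speed machines that admit a feasible schedule. An online algorithm learns of job $j$, including $p_j$ and $d_j$, at time $r_j$.

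\begin{definition}
Let $K(m)$ be the least integer $K$ such that some deterministic online algorithm feasibly schedules every instance with $\Opt \leq m$ on $K$ machines. Let $\Klam(m)$ be the same quantity for laminar instances, that is, for instances in which any two windows are nested or disjoint.
\end{definition}

Clearly, $K(m) \geq \Klam(m)$.

\section{Preliminary concepts.}
\label{sec:prelim}

Our algorithm only decides how much work each job receives in each slot. McNaughton's rule~\cite{mcn} turns these amounts into a schedule.

\begin{lemma}
\label{lem:wrap}
Let $x_1, \dots, x_n \in [0,s]$ satisfy $\sum_j x_j \leq Ks$. Then $K$ machines of speed $s$ can perform $x_j$ units of work on each job $j$ within one slot.
\end{lemma}

Next, fix a laminar instance. We write $i \prec j$ if $I_i \subsetneq I_j$, and we order jobs with equal windows arbitrarily at their common release time. The \emph{children} of $j$ are the maximal jobs below $j$. Their windows are pairwise disjoint. The jobs whose window contains a given slot form a chain, and this chain is known at the start of the slot.

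The analysis compares the algorithm to the following offline schedule, which is a greedy construction of the Gale--Ryser type.

\begin{definition}
\label{def:greedy}
The \emph{greedy schedule} treats each job after all jobs below it. For $t \in I_j$, let $u_j^-(t)$ be the number of jobs $i \prec j$ that use slot $t$. Job $j$ uses a set $R_j$ of $p_j$ slots of $I_j$ with the smallest values of $u_j^-$. We let $u_j = u_j^- + \mathbf{1}_{R_j}$.
\end{definition}

Note that $u_j^-$ equals $u_c$ on the window of a child $c$, and is zero on the rest of $I_j$. For an integer $L \geq 0$, define
\begin{equation}
\label{eq:ne}
n_j(L) = \big|\{ t \in I_j : u_j^-(t) \geq L \}\big|, \qquad e_j(L) = [n_j(L) - \ell_j]^+ .
\end{equation}
Job $j$ omits $\ell_j$ slots with the largest values of $u_j^-$. Therefore, $e_j(L)$ is the number of slots in $R_j$ with $u_j^- \geq L$. In particular, $e_j(0) = p_j$ and, for $L \geq 1$,
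\begin{equation}
\label{eq:update}
\big|\{ t \in I_j : u_j(t) \geq L \}\big| = n_j(L) + e_j(L-1) - e_j(L).
\end{equation}

\begin{lemma}
\label{lem:greedy}
For every job $j$ of a laminar instance, $u_j \leq \Opt$. Consequently, $e_j(L) = 0$ for all $L \geq \Opt$.
\end{lemma}

Lemmas~\ref{lem:wrap} and~\ref{lem:greedy} are proved in Appendices~\ref{app:wrap} and~\ref{app:greedy}.

\section{Main results.}
\label{sec:main}

\subsection{Lower bound.}

We start with the result that applies to the general problem. Its proof is given in Section~\ref{sec:prooflower}.

\begin{theorem}
\label{th:lower}
For every $m \geq 1$, we have $K(m) \geq \Klam(m) \geq \lfloor 3m/2 \rfloor$.
\end{theorem}

\begin{remark}
The bound persists if the algorithm is promised that $\Opt = m$, since the adversary may begin with $m$ unit jobs of laxity zero. It also holds for randomized algorithms that meet all deadlines with probability one. Indeed, the adversary chooses among finitely many instances, and hence some fixed outcome of the random choices would succeed on all of them.
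\end{remark}

\subsection{Balanced Guessing algorithm.}

Think of each $L \in \{0, 1, \dots, m-1\}$ as a guess for the number of machines that the instance needs. Guess $L$ has a planned component of $L$ machines, and a reactive component of $m$ machines for the work that does not fit. The reactive component is needed only if $L < \Opt$. Averaged over the guesses, the capacity is
\begin{equation}
\frac1m \sum_{L=0}^{m-1} \big( L + m \cdot \mathbf{1}\{L < \Opt\} \big) = \Opt + \frac{m-1}{2}.
\end{equation}
The difficulty is to divide this capacity among the jobs online. We allow an individual guess to run a job on several machines at once, and we couple the guesses so that their average never does.

The coupling uses $m$ \emph{tokens} per slot. A token has a positive integer position, and a job \emph{moves} the token if it increases this position by one. For $0 \leq L \leq m-1$, we call a move from position $L$ a \emph{planned move of guess $L$}, and a move from position $m+L$ a \emph{reactive move of guess $L$}. Guess $0$ has no planned moves. Algorithm~\ref{alg:bg} describes BG. It has an integer parameter $1 \leq q \leq m$, which is the number of guesses in the average. For machines of unit speed, we take $q = m$.

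\begin{algorithm}[ht]
\DontPrintSemicolon
At the start of each slot $t$, create $m$ tokens at positions $1, 2, \dots, m$.\;
Pass the tokens, one after another, through all jobs $j$ with $t \in I_j$ in increasing order of $\prec$. Suppose that job $j$ receives a token at position $k$, and that this is the $c$-th token it has received at position $k$ since its release. Then $j$ moves the token if and only if
\[
\big( k \leq m \text{ and } c \leq p_j \big) \quad \text{or} \quad \big( k > m \text{ and } c > \ell_j \big).
\]
Discard the tokens. In slot $t$, perform on each job $j$ the amount of work
\[
x_j(t) = \frac1q \cdot \big(\text{number of moves of guesses } 0, \dots, q-1 \text{ that $j$ made in slot } t\big).
\]
\caption{BG $(m,q)$}
\label{alg:bg}
\end{algorithm}

In words, at a low position a job first runs and then waits, whereas at a high position it first waits and then runs. The two rules balance each other. We will see that job $j$ receives exactly $p_j + \ell_j$ tokens at positions $L$ and $m+L$ together. However these tokens are split between the two positions, the job moves exactly $p_j$ of them.

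The next theorem describes the schedule of BG for any choice of $q$. Its proof is given in Section~\ref{sec:proofupper}.

\begin{theorem}
\label{th:upper}
Run BG $(m,q)$ on a laminar instance with $\Opt \leq m$. Then:
\begin{enumerate}[{\normalfont (i)}]
\item $\sum_{t \in I_j} x_j(t) = p_j$ for every job $j$;
\item $x_j(t) \leq m/q$ for every job $j$ and slot $t$;
\item $\sum_j x_j(t) \leq \frac{q-1}{2} + \frac{m}{q} \cdot \min(q, \Opt)$ for every slot $t$.
\end{enumerate}
\end{theorem}

For $q = m$, each job receives at most one unit of work per slot, and the total is at most $\Opt + (m-1)/2$. Since $\lceil (m-1)/2 \rceil = \lfloor m/2 \rfloor$, Lemma~\ref{lem:wrap} and Theorem~\ref{th:lower} yield the exact answer.

\begin{corollary}
\label{cor:exact}
BG $(m,m)$ feasibly schedules every laminar instance with $\Opt \leq m$ on $\Opt + \lfloor m/2 \rfloor$ machines. Hence, $\Klam(m) = \lfloor 3m/2 \rfloor$ for every $m \geq 1$.
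\end{corollary}

\begin{remark}
BG does not know $\Opt$. If $m$ overestimates $\Opt$, then the guarantee exceeds $\frac32 \Opt$ by at most half of the error $m - \Opt$.
\end{remark}

\subsection{Faster machines and unknown $m$.}

A smaller $q$ omits the most expensive guesses. This lowers the total work per slot, but raises the work that a single job may receive.

\begin{corollary}
\label{cor:speed}
Let $s \geq 1$ and let $K$ be an integer with $Ks \geq m \left(1 + \frac{1}{2s}\right)$. Then BG $(m, \lceil m/s \rceil)$ feasibly schedules every laminar instance with $\Opt \leq m$ on $K$ machines of speed $s$. In particular, $m$ machines of speed $(1+\sqrt3)/2$ suffice.
\end{corollary}

The additive form of Corollary~\ref{cor:exact} also helps in the standard doubling argument~\cite{cms}.

\begin{corollary}
\label{cor:unknown}
There is an online algorithm that is given no bound on $\Opt$ and feasibly schedules every laminar instance on at most $5 \cdot \Opt$ machines.
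\end{corollary}

These corollaries are proved in Appendices~\ref{app:speed} and~\ref{app:unknown}.

\section{A worked example.}
\label{sec:example}

Let $m = q = 2$. At time $0$, two unit jobs $A \prec B$ arrive with deadline $2$, together with a job $C$ of size $2$ and deadline $4$. In Scenario~1, two more unit jobs arrive with window $[1,2)$. In Scenario~2, two jobs of size $2$ arrive with window $[2,4)$ instead. Both scenarios are feasible on two machines. However, on two machines, the first requires that $C$ waits throughout slot~$1$, and the second that $C$ runs throughout slot~$1$.

In slot $1$ of BG, job $A$ moves both tokens, to positions $2$ and $3$. Job $B$ moves the first token to position $3$ and leaves the second in place. Job $C$ thus receives two tokens at position $3$ and moves neither. Table~\ref{tab:example} shows the rest of the schedule. The total work per slot is at most $5/2$ in both scenarios.

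\begin{table}[ht]
\centering
\begin{tabular}{|c|cccc|cccc|}
\hline
 & \multicolumn{4}{c|}{Scenario 1} & \multicolumn{4}{c|}{Scenario 2} \\
Slot & 1 & 2 & 3 & 4 & 1 & 2 & 3 & 4 \\
\hline
$A$ & 1 & 0 & -- & -- & 1 & 0 & -- & -- \\
$B$ & 1/2 & 1/2 & -- & -- & 1/2 & 1/2 & -- & -- \\
$C$ & 0 & 0 & 1 & 1 & 0 & 1 & 1/2 & 1/2 \\
Later jobs & -- & 2 & -- & -- & -- & -- & 2 & 2 \\
\hline
Total & 3/2 & 5/2 & 1 & 1 & 3/2 & 3/2 & 5/2 & 5/2 \\
\hline
\end{tabular}
\caption{The work performed by BG $(2,2)$ in each slot.}
\label{tab:example}
\end{table}

\section{Proofs.}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:lower}.}
\label{sec:prooflower}

Fix $m \geq 1$, and let $b = \lfloor m/2 \rfloor$ and $\delta = 1/(2m^2)$. We do not limit the number of machines of the algorithm. Instead, we force it to run $m+b$ jobs simultaneously.

\begin{definition}
\label{def:adv}
Let $1 \leq x \leq m$ and $T \geq 1$ be integers. An \emph{$x$-adversary of length $T$} can be started at any integer time $a$. It releases jobs at integer times, based on the schedule so far. The set $J$ of jobs that it releases must satisfy the following.
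\begin{enumerate}[{\normalfont (i)}]
\item Whatever the schedule is, $J$ is laminar, its windows lie in $[a, a+T)$, and $\Opt(J) \leq m$.
\item If the schedule meets all deadlines in $J$, then by time $a+T$ the adversary names an \emph{outcome} $y \in \{x, \dots, m\}$. The outcome satisfies $\Opt(J) \leq y$, and at least $y + b$ jobs of $J$ run simultaneously for a total time of at least $\delta$.
\end{enumerate}
The schedule may also contain jobs outside $J$.
\end{definition}

The first proposition creates an excess of $b$ machines, at a level that the algorithm can influence.

\begin{proposition}
\label{prop:base}
There is a $1$-adversary of length $m$.
\end{proposition}

\begin{proof}
By shifting time, assume that $a = 0$. For $i = 1, \dots, m$, the adversary releases $m$ unit jobs with deadline $m$ at the start of slot $i$. Let $W_i$ be the work performed on $J$ in slot $i$. The adversary stops releasing jobs after the first slot $y$ with
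\begin{equation}
\label{eq:stop}
W_y \geq y + b - \tfrac12,
\end{equation}
and names $y$ as the outcome.

All windows end at time $m$, so $J$ is laminar. The first $i$ batches are feasible on $i$ machines. To see this, number their $im$ jobs in order of release and run job $k$ in slot $\lceil k/i \rceil$. This slot is at most $m$, and it is at least $\lceil k/m \rceil$, the slot in which the job is released. This proves~(i), and also that $\Opt(J) \leq y$.

If no slot satisfies~\eqref{eq:stop}, then all $m^2$ jobs are released, while
\begin{equation}
\sum_{i=1}^m W_i < \sum_{i=1}^m \left( i + b - \tfrac12 \right) = \frac{m^2}{2} + mb \leq m^2 .
\end{equation}
In that case a deadline is missed. Hence, the outcome exists whenever all deadlines are met. Let $\tau$ be the time within slot $y$ during which at least $y+b$ jobs of $J$ run. Since $|J| \leq m^2$, we have $W_y \leq (y + b - 1) + m^2 \tau$. Together with~\eqref{eq:stop}, this gives $\tau \geq \delta$.
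\end{proof}

The second proposition removes the lowest outcome, at no loss in the excess.

\begin{proposition}
\label{prop:step}
If $x < m$ and there is an $x$-adversary, then there is an $(x+1)$-adversary.
\end{proposition}

\begin{proof}
Let $T$ be the length of the $x$-adversary and let $n = 2m^2 T + 1$, so that $n\delta = T + \delta$. The new adversary has length $nT$. At time $a$, it releases a job $g$ with window $[a, a+nT)$ and processing time $(n-1)T$. It divides this window into $n$ blocks of length $T$, and runs a fresh copy of the $x$-adversary in each block in turn. It starts no further copies once a deadline is missed or a copy has an outcome larger than $x$.

The released set $J$ is laminar. Let $J'$ be the set of jobs of the last copy that was started. Every earlier copy had outcome $x$, and is therefore feasible on $x$ machines. An offline schedule can let $g$ wait during the block of $J'$ and run it during the other $n-1$ blocks. Thus,
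\begin{equation}
\label{eq:optstep}
\Opt(J) \leq \max\big( x+1, \Opt(J') \big) \leq m,
\end{equation}
which proves~(i). For~(ii), assume that all deadlines are met. There are two cases.
\begin{enumerate}
\item The last copy has an outcome $y \geq x+1$. Then $\Opt(J) \leq y$ by~\eqref{eq:optstep}, and at least $y+b$ jobs of $J'$ run simultaneously for a time of at least $\delta$. The new adversary names $y$.

\item All $n$ copies have outcome $x$. Then $\Opt(J) \leq x+1$ by~\eqref{eq:optstep}. The blocks are disjoint, so at least $x+b$ jobs of $J \setminus \{g\}$ run simultaneously for a total time of at least $n\delta = T + \delta$. Job $g$ has laxity $T$, and hence it runs during at least $\delta$ of this time. At those times, at least $x+1+b$ jobs of $J$ are running. The new adversary names $x+1$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
By Propositions~\ref{prop:base} and~\ref{prop:step}, there is an $m$-adversary. Run it against a deterministic online algorithm that meets all deadlines on laminar instances with $\Opt \leq m$. The resulting instance is of this kind. Its outcome can only be $m$, and so the algorithm uses at least $m + b = \lfloor 3m/2 \rfloor$ machines.
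\end{proof}

\subsection{Proof of Theorem \ref{th:upper}.}
\label{sec:proofupper}

Fix a laminar instance with $\Opt \leq m$, and recall the greedy schedule from Definition~\ref{def:greedy}. That schedule depends on future arrivals. Nevertheless, by the deadline of a job, the positions of the tokens that have passed the job record the distribution of the greedy load exactly.

\begin{proposition}
\label{prop:count}
The following holds for every job $j$, where tokens and moves are counted over all slots of $I_j$.
\begin{enumerate}[{\normalfont (a)}]
\item For $0 \leq L \leq m-1$, job $j$ makes exactly $p_j - e_j(L)$ planned moves and $e_j(L)$ reactive moves of guess $L$. It makes no other moves.
\item For $1 \leq L \leq m$, exactly $|\{t \in I_j : u_j(t) < L\}|$ tokens leave $j$ at position $L$, and exactly $|\{t \in I_j : u_j(t) \geq L\}|$ tokens leave $j$ at position $m+L$. No token leaves $j$ at a position above $2m$.
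\end{enumerate}
\end{proposition}

\begin{proof}
We use induction along $\prec$. Assume that~(b) holds for all children of $j$. This assumption is empty if $j$ has no children.

\paragraph{Tokens that arrive.} In a slot of a child $c$, job $j$ receives the tokens as they leave $c$, and $u_j^- = u_c$ there. In any other slot of $I_j$, it receives one token at each of the positions $1, \dots, m$, and $u_j^- = 0$ there. The windows of the children are disjoint. Therefore, for $1 \leq L \leq m$, job $j$ receives $|I_j| - n_j(L)$ tokens at position $L$ and $n_j(L)$ tokens at position $m+L$. It receives none above $2m$.

\paragraph{Moves.} Let $1 \leq L \leq m$. By the rule of BG and~\eqref{eq:ne}, the number of moves of $j$ from position $L$ is
\begin{equation}
\min\big( p_j, \; p_j + \ell_j - n_j(L) \big) = p_j - e_j(L),
\end{equation}
and the number of moves from position $m+L$ is $[n_j(L) - \ell_j]^+ = e_j(L)$. This is~(a) for the guesses $1, \dots, m-1$. Moreover, $e_j(m) = 0$ by Lemma~\ref{lem:greedy}. Hence, there are no moves from position $2m$, and there are $p_j = e_j(0)$ moves from position $m$. The latter are the reactive moves of guess $0$, which has $0 = p_j - e_j(0)$ planned moves. This completes~(a).

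\paragraph{Tokens that leave.} The number of tokens that leave at position $k$ equals the number that arrive at $k$, minus the moves from $k$, plus the moves from $k-1$. For $k = m+L$ with $1 \leq L \leq m$, this is
\begin{equation}
n_j(L) - e_j(L) + e_j(L-1),
\end{equation}
which equals $|\{t \in I_j : u_j(t) \geq L\}|$ by~\eqref{eq:update}. For $k = L$ with $1 \leq L \leq m$, it is
\begin{equation}
|I_j| - n_j(L) - \big(p_j - e_j(L)\big) + \big(p_j - e_j(L-1)\big) = |I_j| - \big|\{t \in I_j : u_j(t) \geq L\}\big|,
\end{equation}
again by~\eqref{eq:update}. Since no token is moved from position $2m$, this proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By Proposition~\ref{prop:count}(a), job $j$ makes exactly $p_j$ moves of each guess. The algorithm counts $q$ guesses with weight $1/q$ each, which proves~(i). In one slot, a job moves each of the $m$ tokens at most once, which proves~(ii).

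For~(iii), fix a slot. Positions never decrease, so a token is moved from any given position at most once. Only the $L$ tokens created at positions $1, \dots, L$ can be moved from position $L$. Hence, all jobs together make at most $L$ planned moves and at most $m$ reactive moves of guess $L$ in this slot. If $L \geq \Opt$, then they make no reactive moves of guess $L$, by Proposition~\ref{prop:count}(a) and Lemma~\ref{lem:greedy}. Therefore,
\[
\sum_j x_j(t) \leq \frac1q \sum_{L=0}^{q-1} \big( L + m \cdot \mathbf{1}\{L < \Opt\} \big) = \frac{q-1}{2} + \frac{m}{q} \cdot \min(q, \Opt). \qedhere
\]
\end{proof}

\section{Conclusion.}
\label{sec:conclusion}

We raised the lower bound for online machine minimization from $5m/4$ to $\lfloor 3m/2 \rfloor$ machines, and we proved that this number is exact for laminar instances. The algorithm splits the capacity into a planned and a reactive component for each guess of the optimum, and averages over the guesses.

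We conjecture that $K(m) = \lfloor 3m/2 \rfloor$ for general instances as well, but we have not been able to prove it. The obstacle is the first step in the proof of Proposition~\ref{prop:count}. If a job is released inside the window of another job and outlives it, then it need not receive $p_j + \ell_j$ tokens at each pair of positions $L$ and $m+L$. For laminar instances, it also remains to find the least sufficient speed, and the optimal ratio when $m$ is unknown.

\begin{thebibliography}{99}

\bibitem{agm}
Anand, S., Garg, N., and Megow, N. (2011).
Meeting deadlines: How much speed suffices?
In \emph{Proceedings of ICALP}.

\bibitem{ac}
Azar, Y. and Cohen, S. (2018).
An improved algorithm for online machine minimization.
\emph{Operations Research Letters}, 46(1).

\bibitem{bkp}
Bansal, N., Kimbrel, T., and Pruhs, K. (2007).
Speed scaling to manage energy and temperature.
\emph{Journal of the ACM}, 54(1).

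\bibitem{migration}
Chen, L., Megow, N., and Schewior, K. (2016).
The power of migration in online machine minimization.
In \emph{Proceedings of SPAA}.

\bibitem{cms}
Chen, L., Megow, N., and Schewior, K. (2018).
An $\mathcal{O}(\log m)$-competitive algorithm for online machine minimization.
\emph{SIAM Journal on Computing}, 47(6):2057--2077.

\bibitem{dm}
Dertouzos, M.~L. and Mok, A.~K. (1989).
Multiprocessor on-line scheduling of hard-real-time tasks.
\emph{IEEE Transactions on Software Engineering}, 15(12).

\bibitem{dmpy}
Devanur, N., Makarychev, K., Panigrahi, D., and Yaroslavtsev, G. (2014).
Online algorithms for machine minimization.
arXiv:1403.0486.

\bibitem{horn}
Horn, W.~A. (1974).
Some simple scheduling algorithms.
\emph{Naval Research Logistics Quarterly}, 21(1).

\bibitem{imps}
Im, S., Moseley, B., Pruhs, K., and Stein, C. (2017).
An $O(\log\log m)$-competitive algorithm for online machine minimization.
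In \emph{Proceedings of RTSS}. arXiv:1708.09046.

\bibitem{lt}
Lam, T.~W. and To, K.-K. (1999).
Trade-offs between speed and processor in hard-deadline scheduling.
In \emph{Proceedings of SODA}.

\bibitem{mcn}
McNaughton, R. (1959).
Scheduling with deadlines and loss functions.
\emph{Management Science}, 6(1).

\bibitem{pstw}
Phillips, C.~A., Stein, C., Torng, E., and Wein, J. (2002).
Optimal time-critical scheduling via resource augmentation.
\emph{Algorithmica}, 32(2). Preliminary version in STOC 1997.

\bibitem{rm}
Rutten, D. and Mukherjee, D. (2021).
Online capacity scaling augmented with unreliable machine learning predictions.
arXiv:2101.12160.

\end{thebibliography}

\appendix

\section{Proofs.}

\subsection{Proof of Lemma \ref{lem:wrap}.}
\label{app:wrap}

Place half-open intervals of lengths $x_1/s, \dots, x_n/s$ consecutively in $[0,K)$. At time $\tau \in [0,1)$ of the slot, machine $i$ runs the job whose interval contains $i - 1 + \tau$, if there is one. Each interval has length at most one, so no job runs on two machines at once. Job $j$ runs for time $x_j/s$ and thus receives $x_j$ units of work. \hfill$\blacksquare$

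\subsection{Proof of Lemma \ref{lem:greedy}.}
\label{app:greedy}

Fix a feasible schedule on $\Opt$ machines. Let $v_j^-(\tau)$ be the number of jobs $i \prec j$ that run at time $\tau$ in this schedule, and let $v_j(\tau)$ be the same count including $j$. We prove by induction along $\prec$ that
\begin{equation}
\label{eq:major}
\sum_{t \in I_j} [u_j(t) - L]^+ \leq \int_{r_j}^{d_j} [v_j(\tau) - L]^+ \, \mathrm{d}\tau \qquad \text{for all integers } L \geq 0 .
\end{equation}
For $L = 0$, both sides equal the total processing time of $j$ and the jobs below it.

Let $G(L) = \sum_{t \in I_j} [u_j^-(t) - L]^+$. Summing~\eqref{eq:major} over the children of $j$ gives
\begin{equation}
\label{eq:children}
G(L) \leq \int_{r_j}^{d_j} [v_j^-(\tau) - L]^+ \, \mathrm{d}\tau \qquad \text{for all integers } L \geq 0 .
\end{equation}
Now let $L \geq 1$. We have $n_j(L) = G(L-1) - G(L)$, and hence the left-hand side of~\eqref{eq:major} equals
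\begin{equation}
G(L) + e_j(L) = \max\big( G(L), \; G(L-1) - \ell_j \big).
\end{equation}
The first term in the maximum is at most the right-hand side of~\eqref{eq:major}, by~\eqref{eq:children} and $v_j \geq v_j^-$. For the second term, note that $v_j = v_j^- + 1$ on the window of $j$, except on a set of measure $\ell_j$ where $v_j = v_j^-$. Therefore,
\begin{equation}
\int_{r_j}^{d_j} [v_j(\tau) - L]^+ \, \mathrm{d}\tau \geq \int_{r_j}^{d_j} [v_j^-(\tau) - (L-1)]^+ \, \mathrm{d}\tau - \ell_j \geq G(L-1) - \ell_j ,
\end{equation}
which proves~\eqref{eq:major}.

For $L = \Opt$, the right-hand side of~\eqref{eq:major} is zero, so $u_j \leq \Opt$. It follows that $u_j^- \leq \Opt - 1$ on $R_j$, and hence $e_j(L) = 0$ for $L \geq \Opt$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:speed}.}
\label{app:speed}

Let $q = \lceil m/s \rceil$, so that $1 \leq q \leq m$ and $q - 1 < m/s$. By Theorem~\ref{th:upper}, each job is completed and receives at most $m/q \leq s$ units of work per slot. The total work per slot is at most $m + (q-1)/2 \leq m + m/(2s) \leq Ks$. Lemma~\ref{lem:wrap} provides the schedule. Finally, $s = (1+\sqrt3)/2$ satisfies $s = 1 + 1/(2s)$, so $K = m$ is allowed at this speed. \hfill$\blacksquare$

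\subsection{Proof of Corollary \ref{cor:unknown}.}
\label{app:unknown}

Assign job $j$ to class $i$, where $i \geq 0$ is the least integer such that the jobs released up to and including time $r_j$ are feasible on $2^i$ machines. The class is known at time $r_j$. Class $i$ is a laminar instance whose optimum is at most $\min(2^i, \Opt)$. We schedule it by BG $(2^i, 2^i)$ on its own machines, which are opened as they are needed.

Let $k$ be the largest class, so that $2^k < 2 \cdot \Opt$. By Corollary~\ref{cor:exact}, class $k$ uses at most $\Opt + 2^{k-1}$ machines, and a class $i < k$ uses at most $\frac32 \cdot 2^i$ machines. The total is at most
\[
\Opt + 2^{k-1} + \tfrac32 \cdot 2^k = \Opt + 2^{k+1} < 5 \cdot \Opt. \tag*{$\blacksquare$}
\]

\end{document}
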